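\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{An explicit resolution for algebras associated to graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Piontkovski proved, with the help of a computer, that the
Gelfand--Gelfand--Retakh algebra of a graph with $n$ vertices and no
overlapping triangles is a Koszul domain of global dimension $n$.
We give a short proof by hand, over any field, by writing down the minimal
free resolution of the trivial module.
\end{abstract}

\maketitle

\section{Introduction}

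A generic polynomial of degree $n$ over a division algebra splits into linear
factors in many ways. Gelfand, Retakh, and Wilson~\cite{GRW} encoded the
relations among these factors in a quadratic algebra $Q_n$, whose generators
correspond to the faces of a simplex with $n$ vertices. Keeping only the
generators that correspond to the vertices and edges of a graph $\Gamma$
gives the quotient $Q(\Gamma)$ of I.~Gelfand, S.~Gelfand, and
Retakh~\cite{GGR}. Retakh asked when such quotients are Koszul
(see~\cite{Pi}).

Nacin settled the cases of the triangle, paths, and stars~\cite{N1,N2,N3}.
For paths, he degenerated $Q(\Gamma)$ to an algebra defined by commutation of
some pairs of generators, and resolved 29 types of ambiguities.
Piontkovski~\cite{Pi} then treated all graphs \emph{without overlapping
triangles}, meaning that no two distinct triangles share a vertex.

\begin{theorem}[Piontkovski; Theorem~\ref{main} below]
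If $\Gamma$ has $n$ vertices and no overlapping triangles, then $Q(\Gamma)$ is
a Koszul domain of global dimension $n$.
\end{theorem}

The only proof known to us is the one in~\cite{Pi}. It compares $Q(\Gamma)$
with an enveloping algebra $B(\Gamma)$ by means of a criterion of Polishchuk and
Positselski. To apply the criterion, it establishes
$\dim Q(\Gamma)_3=\dim B(\Gamma)_3$ by a reduction to graphs with at most five
vertices and a computer calculation for each of them. It then finds a
Gr\"obner basis for the quadratic dual of $B(\Gamma)$ and invokes Fr\"oberg's
theorem.

Here these steps are replaced by one explicit complex. If $\Gamma$ has no
triangles, it is the free $Q(\Gamma)$-module on the sets $C$ of pairwise
disjoint vertices and edges, with the differential
\[
 d[C]=\sum_{a\in C}\pm\,x_{a,C}\,[C\setminus\{a\}].
\]
For an edge $a$, the coefficient $x_{a,C}$ is the generator $u_a$. For a
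vertex $i$, it is $u_i+\sum_j u_{ij}$, summed over the other vertices $j$
covered by $C$. A triangle requires only a two-term correction of the basis.
The identity $d^2=0$ comes from a three-line calculation. The leading part of
$d$ is a direct sum of chain complexes of simplices, and this gives
exactness. Koszulity, the global dimension, the absence of zero divisors, and
the Hilbert series then follow together. We use no Gr\"obner bases, Koszul
duality, or Koszulity criteria, and no result of~\cite{Pi}.

Several ingredients come from earlier work. The coefficients $x_{i,C}$ are
the pseudo-roots of~\cite{GRW,GGR}, and the first identity in the proof of
Lemma~\ref{shift} is essentially in~\cite[\S5]{GGR}. The degeneration to
commutators, and our form of the relations in the triangle-free case, follow
Nacin~\cite{N2}. The sets indexing our resolution also index the basis of
the dual algebra in~\cite{Pi}. Proposition~\ref{classical} is classical
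(see~\cite{CF,F,BHS}), and we include its proof. The final induction is the
usual argument behind Poincar\'e--Birkhoff--Witt theorems for quadratic
algebras, cf.~\cite{PP}, and similarly twisted Koszul complexes occur for
semigroups of $I$-type~\cite{GV}. Our contribution is the
differential~\eqref{diff} and the proof based on it.

\section{Background}

\subsection{The algebra of a graph}

Fix a field $\Bbbk$ and a simple graph $\Gamma$ on the vertices $1,\dots,n$. A
\emph{face} is a vertex or an edge, regarded as a set of vertices and written
$i$ or $ij$. Let $V$ have a basis $u_a$ indexed by the faces, and put
$u_{ij}=0$ if $ij$ is not an edge. The algebra $Q=Q(\Gamma)$ is the quotient of
the tensor algebra $T(V)$ by the relations
\begin{align*}
 R(ij)&=[u_i,u_j]-u_{ij}(u_i-u_j),\\
 R(ijk)&=[u_i,u_{jk}]+[u_{ik},u_j]+[u_{ik},u_{jk}]-u_{ij}(u_{ik}-u_{jk}),\\
 R(ijkl)&=[u_{ij},u_{kl}],
\end{align*}
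where different letters stand for different vertices. It is graded by
$\deg u_a=1$. The algebra $B(\Gamma)$ has the same generators and the relations
$[u_i,u_j]$, $[u_i,u_{jk}]+[u_{ik},u_j]$, and $[u_{ij},u_{kl}]$.

\subsection{Koszulity}

A connected graded algebra $A$ is \emph{Koszul} if the trivial module $\Bbbk$
has a free resolution whose $s$-th term is generated in degree $s$. Such a
resolution is minimal, and its length is the global dimension of $A$. Left
and right modules give the same notions. We also use two textbook facts.
The enveloping algebra of a Lie algebra is a domain. A complex with a finite
filtration is exact at every term where its associated graded complex is
exact.

\section{A partially commutative algebra associated to $Q(\Gamma)$}

We first rewrite the relations. For a set $S$ of vertices, let $\sigma_S$ be
the algebra endomorphism of $T(V)$ given by
\[
 \sigma_S(u_i)=u_i+\sum_{j\in S\setminus i}u_{ij},
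 \qquad \sigma_S(u_{ij})=u_{ij}.
\]
Clearly $\sigma_{S\cup S'}=\sigma_S\sigma_{S'}$ if $S$ and $S'$ are disjoint.
For disjoint sets $a,b$ of one or two vertices each, put
\[
 r(a,b)=\sigma_b(u_a)\,u_b-\sigma_a(u_b)\,u_a=-r(b,a).
\]
For instance, $r(i,jk)=[u_i,u_{jk}]+(u_{ij}+u_{ik})u_{jk}$. Then
\begin{equation}\label{rewrite}
 R(ij)=r(i,j),\qquad R(ijk)=r(i,jk)-r(j,ik),\qquad R(ijkl)=r(ij,kl).
\end{equation}
If $ijk$ is not a triangle of $\Gamma$, one of $r(i,jk)$, $r(j,ik)$, $r(k,ij)$
is already zero in $T(V)$. So $Q$ is defined by
\begin{equation}\label{rel}
\begin{aligned}
 &r(a,b)=0 &&\text{for disjoint faces with $a\cup b$ not a triangle},\\
 &r(i,jk)=r(j,ik)=r(k,ij) &&\text{for each triangle $ijk$}.
\end{aligned}
\end{equation}

\begin{lemma}\label{shift}
If $a,b$ are disjoint faces and $S$ is disjoint from $a\cup b$, then
$\sigma_S(r(a,b))$ and $r(a,b)$ have the same image in $Q$.
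\end{lemma}

\begin{proof}
Substitution gives the following identities in $T(V)$, with $l,m$ running
over~$S$:
\begin{align*}
 \sigma_S(r(i,j))&=r(i,j)+\sum_l R(ijl)+\sum_{l\ne m}[u_{il},u_{jm}],\\
 \sigma_S(r(i,jk))&=r(i,jk)+\sum_l[u_{il},u_{jk}],\\
 \sigma_S(r(ij,kh))&=r(ij,kh).
\end{align*}
Every term under a summation sign is a defining relation.
\end{proof}

From now on, $\Gamma$ has no overlapping triangles, so each face lies in at
most one triangle. Call the largest vertex of a triangle its \emph{apex},
and the opposite edge its \emph{base}. Two faces are \emph{compatible} if they
are disjoint and are not the apex and the base of one triangle. A
\emph{clique} is a set $C$ of pairwise compatible faces, possibly empty, and
$\supp C$ is the union of these faces. Define
\[
 P=T(V)\big/\bigl([u_a,u_b] : a,b \text{ compatible}\bigr).
\]

By~\eqref{rel}, $Q$ has one defining relation for each compatible pair
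$\{a,b\}$, namely
\begin{equation}\label{defrel}
\begin{cases}
 r(a,b) & \text{if $a\cup b$ is not a triangle},\\
 r(i,jk)-r(p,q) & \text{if $\{a,b\}=\{i,jk\}$ and $ijk$ is a triangle},
\end{cases}
\end{equation}
where $p$ and $q$ are the apex and the base of $ijk$.

Give \emph{weight} $2$ to the vertices, $0$ to the bases, and $1$ to all other
edges. The weight of a word or a clique is the sum of the weights of its
members. Filter $Q$ by the spans of the words of weight at most $0,1,2,\dots$.
We have
\begin{equation}\label{lead}
 \sigma_S(u_a)=u_a+\text{terms of lower weight},
\end{equation}
so $r(a,b)$ has leading part $[u_a,u_b]$. In~\eqref{defrel}, the pair
$\{i,jk\}$ has weight $3$, while $\{p,q\}$ has weight $2$. Thus the leading
parts of the relations~\eqref{defrel} are the relations of $P$, and we get a
surjection of graded algebras
\[
 \varphi\colon P\longrightarrow\gr Q .
\]

Let $\Lambda$ be the exterior algebra on symbols $e_a$, one for each face,
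with the same weights. Let $\partial_a$ be the odd derivation of $\Lambda$ with
$\partial_ae_b=\delta_{ab}$; these derivations anticommute. For a clique $C$,
let $e_C$ be the product of the $e_a$, $a\in C$, in some fixed order. Let
$E_s$ be the span of the $e_C$ with $|C|=s$.

\begin{prop}\label{classical}
The complex $P\otimes E_\bullet$ with the differential
$d_0(y\otimes e_C)=\sum_{a\in C}yu_a\otimes\partial_ae_C$ is exact in every
positive total degree.
\end{prop}

\begin{proof}
A basis of $P$ is the monoid $M$ of words in the $u_a$, taken up to swaps of
adjacent compatible letters. For $x\in M$, let $D(x)$ be the set of faces $a$
such that $u_a$ occurs in $x$ and its last occurrence is followed only by
letters compatible with it. Swaps do not change this set, and it is a
clique.

A clique $C$ is contained in $D(x)$ if and only if $x=y\prod_{a\in C}u_a$ for
some $y\in M$. Such a $y$ is unique: it is obtained by erasing the last
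occurrence of each $u_a$, $a\in C$, and this operation is well defined on $M$.

The map $d_0$ preserves the product $x=y\prod_{a\in C}u_a$. Hence the complex
is a direct sum over $x\in M$, and the summand for $x$ is the exterior algebra
on the $e_a$, $a\in D(x)$, with the differential $\sum_a\partial_a$. If
$x\ne1$, then $D(x)$ contains some face $b$, and left multiplication by $e_b$
is a contracting homotopy.
\end{proof}

\section{The resolution for graphs without overlapping triangles}

\begin{theorem}\label{main}
Let $\Gamma$ be a graph with $n$ vertices in which no two distinct triangles
share a vertex. Over any field, $Q(\Gamma)$ and $B(\Gamma)$ are Koszul domains
of global dimension~$n$.
\end{theorem}

We lift the complex of Proposition~\ref{classical} to $Q$, starting with its
basis. In a clique $C$, the pairs $\{i,jk\}$ whose union is a triangle have no
face in common. Write $e_C$, up to sign, as a product of the factors
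$e_ie_{jk}$ for these pairs and of single factors $e_a$ for the other faces.
Let $f_C\in\Lambda$ be the result of the replacements
\begin{equation}\label{binom}
 e_ie_{jk}\ \longmapsto\ e_ie_{jk}-e_pe_q ,
\end{equation}
where $p$ and $q$ are the apex and the base of $ijk$. Then
\begin{equation}\label{leadf}
 f_C=e_C+\text{terms of lower weight}.
\end{equation}
In particular, the $f_C$ are linearly independent. Let $W_s$ be the span of
those with $|C|=s$. Each monomial of $f_C$ is a product over pairwise disjoint
faces with union $\supp C$.

\begin{lemma}\label{basis}
Let $C$ be a clique.
\begin{enumerate}
\item For each face $a$, either $\partial_af_C=0$, or
$\partial_af_C=\pm f_{C'}$ for a clique $C'$ with $\supp C'=\supp C\setminus a$.
\item For each triangle $\tau$, we have
$\sum_{i\in\tau}\partial_{\tau\setminus i}\,\partial_if_C=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The symbol $e_a$ occurs in at most one factor of $f_C$. If that factor is
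$e_a$ itself, take $C'=C\setminus\{a\}$. If it is the binomial~\eqref{binom}
of a triangle $\tau$, then $\partial_a$ turns it into $\pm e_b$ with
$b=\tau\setminus a$. As $\tau$ is the only triangle containing $b$, the face
$b$ forms no triangle with a face of $C$ outside $\tau$. So we take for $C'$
these faces together with $b$.

(2) If $f_C$ has a binomial factor on $\tau$, the operator sends this factor
to $1-1=0$. Otherwise no monomial of $f_C$ contains both $e_i$ and
$e_{\tau\setminus i}$, and each summand vanishes.
\end{proof}

By Lemma~\ref{basis}(1), we can define maps of free left $Q$-modules
$d\colon Q\otimes W_s\to Q\otimes W_{s-1}$ by
\begin{equation}\label{diff}
 d(y\otimes f_C)=\sum_a y\,\sigma_{S\setminus a}(u_a)\otimes\partial_af_C,
 \qquad S=\supp C .
\end{equation}

\begin{lemma}\label{square}
We have $d^2=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{basis}(1),
\[
 d^2(1\otimes f_C)=\sum_{a,b}\sigma_{S\setminus a}(u_a)\,
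 \sigma_{S\setminus(a\cup b)}(u_b)\otimes\partial_b\partial_af_C ,
\]
where $(a,b)$ runs over the ordered pairs of disjoint faces in $S$. Note that
$\sigma_{S\setminus a}=\sigma_{S\setminus(a\cup b)}\sigma_b$. Combining the
terms $(a,b)$ and $(b,a)$ and applying Lemma~\ref{shift}, we get
\[
 d^2(1\otimes f_C)
 =\sum_{\{a,b\}}\sigma_{S\setminus(a\cup b)}(r(a,b))\otimes\partial_b\partial_af_C
 =\sum_{\{a,b\}}r(a,b)\otimes\partial_b\partial_af_C .
\]
By~\eqref{rel}, the coefficient $r(a,b)$ vanishes in $Q$ unless $a\cup b$ is a
triangle $\tau$. The three coefficients $r(i,\tau\setminus i)$, $i\in\tau$, are
equal, so the terms belonging to $\tau$ cancel by Lemma~\ref{basis}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $f_C$ the weight of $C$, and filter $Q\otimes W_\bullet$ by total weight.
By~\eqref{lead} and~\eqref{leadf}, $d$ respects the filtration, and
$y\otimes e_C\mapsto\varphi(y)\otimes f_C$ is a map of complexes
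\begin{equation}\label{compare}
 (P\otimes E_\bullet,\,d_0)\longrightarrow\gr(Q\otimes W_\bullet,\,d).
\end{equation}
Identify $W_1$ with $V$. The elements $d(1\otimes f_C)\in V\otimes V$ with
$|C|=2$ are, up to sign, the defining relations~\eqref{defrel}. Hence, for
$m\ge1$, the sequence
\begin{equation}\label{present}
 Q_{m-2}\otimes W_2\longrightarrow Q_{m-1}\otimes W_1\longrightarrow Q_m
 \longrightarrow0
\end{equation}
is exact.

We prove by induction on $m$ that $\varphi$ is bijective in degree $m$ and
that, for $m\ge1$, the complex $Q\otimes W_\bullet$ is exact in total degree
$m$. The case $m=0$ is clear. For $m\ge1$, consider the degree $m$ part of the
complex with its last term $Q_m$ removed:
\[
 L\colon\quad 0\to Q_0\otimes W_m\to\dots\to Q_{m-2}\otimes W_2
 \to Q_{m-1}\otimes W_1\to0 .
\]
It involves only the $Q_j$ with $j<m$. By induction, \eqref{compare} identifies
$\gr L$ with the corresponding complex for $P$. By
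Proposition~\ref{classical}, $H_s(\gr L)=0$ for $s\ge2$ and
$H_1(\gr L)\cong P_m$. It follows that $H_s(L)=0$ for $s\ge2$, while
$H_1(L)\cong Q_m$ by~\eqref{present}. This proves exactness in degree $m$.
Since $L$ and $\gr L$ have the same Euler characteristic, we also get
$\dim Q_m=\dim P_m$. So the surjection $\varphi$ is bijective in degree $m$,
and the induction is complete.

Thus $Q\otimes W_\bullet$ is a free resolution of $\Bbbk$ with $s$-th term
generated in degree $s$, and $Q$ is Koszul. A clique has at most $n$ members,
because they are disjoint, and the $n$ vertices form a clique. So the
resolution has length $n$, and the global dimension is $n$. Finally, the
relations of $P$ are commutators, so $\gr Q\cong P$ is the enveloping algebra
of a Lie algebra. It is therefore a domain, and so is $Q$.

For $B(\Gamma)$, replace every $\sigma_S$ by the identity map. Then
$r(a,b)=[u_a,u_b]$, the right-hand sides in~\eqref{rewrite} are the relations
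of $B(\Gamma)$, and Lemma~\ref{shift} is trivial. The rest of the proof is
unchanged.
\end{proof}

The resolution also recovers the Hilbert series computed in~\cite[\S4]{Pi}.

\begin{cor}
Under the hypothesis of Theorem~\ref{main}, both algebras have Hilbert series
$h(-z)^{-1}$, where
\[
 h(z)=\sum_{C}z^{|C|}=\sum_{N}z^{|N|}(1+z)^{c(N)} .
\]
Here $C$ runs over the cliques, $N$ runs over the sets of pairwise disjoint
edges, and $c(N)$ is the number of vertices compatible with every edge of $N$.
\end{cor}

\begin{proof}
Take the Euler characteristic of the resolution in each degree, and group
the cliques according to their sets of edges.
\end{proof}

\begin{remark}
For a single triangle, the cliques are the empty set, six faces, five
compatible pairs, and the set of all three vertices. Thus
$h(z)=1+6z+5z^2+z^3$, in agreement with the recurrence for $\dim Q_m$ found
in~\cite{N1}.
\end{remark}

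\end{document}
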